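\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Proj}{\mathbf{Proj}}
\DeclareMathOperator{\Spec}{\mathbf{Spec}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title[Fibrations of genus 2 and 3: a short proof]
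{Fibrations of genus 2 and 3: a short proof of the structure theorems.\\
Fibrations de genre 2 et 3 : une preuve courte des th\'eor\`emes de structure.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{A.M.S. Subject classification: 14D06, 14J29.}

\begin{abstract}
We give a short proof of the two structure theorems of Catanese and
Pignatelli, which describe by means of vector bundles on the base curve:

1) all relatively minimal fibrations of genus $2$;

2) the relatively minimal nonhyperelliptic fibrations of genus $3$ with
$2$-connected fibres.

The two cases are treated together, and no classification of singular
fibres or of their canonical rings is used.

\noindent R\'ESUM\'E. Nous donnons une preuve courte, commune aux genres $2$
et $3$, des deux th\'eor\`emes de structure de Catanese et Pignatelli. Elle
n'utilise aucune classification des fibres singuli\`eres ni de leurs anneaux
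canoniques.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relatively minimal fibration $f:S\ra B$ of a complex projective surface in
curves of genus $g\geq 2$ can be recovered from its {\bf relative canonical
algebra}
$$\R(f):=\bigoplus_{n\geq 0}V_n,\qquad V_n:=f_*(\omega_{S|B}^{\otimes n}).$$
To describe the fibrations of a given genus, it is therefore enough to
describe these algebras.

Genus $2$ fibrations were first studied through their singular fibres
(\cite{ogg}) and as double covers of ruled surfaces (\cite{hor},
\cite{xiao}). The algebraic point of view was advocated by Reid
(\cite{reid}), and the canonical rings of the fibres of genus $2$ and $3$ were
classified by Mendes Lopes (\cite{mml}).

Starting from her classification, Catanese and Pignatelli (\cite{cp}) encoded
$\R(f)$ in an {\bf associated 5-tuple} $(B,V_1,\tau,\xi,w)$. Here $\tau$ is an
effective divisor on $B$, and $\xi$ is the class of the extension
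\begin{equation}\label{ext}
0\ra S^2(V_1)\stackrel{\sigma_2}{\longrightarrow}V_2\ra\hol_\tau\ra 0
\end{equation}
given by multiplication. These data determine a graded algebra $\A$, and $w$
is the one further equation needed to obtain $\R(f)$. A 5-tuple is {\bf
admissible}, roughly speaking, when it defines a surface with at most
Rational Double Points; see Definitions \ref{tuple2} and \ref{tuple3}.

We prove here their two structure theorems (\cite{cp}, Theorems 4.13 and
7.13). We write $b$ for the genus of $B$.

\medskip
\noindent{\bf Theorem \ref{gen2} (Catanese--Pignatelli).} {\it Taking the
associated 5-tuple gives a bijection, on isomorphism classes, from relatively
minimal genus $2$ fibrations to admissible genus two 5-tuples. The fibration
corresponding to a 5-tuple has relative canonical algebra
$\A\oplus(\A[-3]\otimes\det V_1\otimes\hol_B(\tau))$, and
$$\chi(\hol_S)=\deg V_1+(b-1),\qquad K_S^2=2\deg V_1+\deg\tau+8(b-1).$$
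Flat families of fibrations give flat families of 5-tuples.}

\medskip
\noindent{\bf Theorem \ref{gen3} (Catanese--Pignatelli).} {\it Taking the
associated 5-tuple gives a bijection, on isomorphism classes, from relatively
minimal nonhyperelliptic genus $3$ fibrations with $2$-connected fibres to
admissible genus three 5-tuples. One has
$$\chi(\hol_S)=\deg V_1+2(b-1),\qquad K_S^2=3\deg V_1+\deg\tau+16(b-1).$$
Flat families of fibrations give flat families of 5-tuples.}
\medskip

The proof has two steps, both common to the two genera.

(1) Locally on $B$, the algebra $\R(f)$ has a basis of the form $1,u,z,uz$
over a polynomial ring in two variables (Proposition \ref{basis}). This
follows from Serre duality, once a fibre has been cut down to a scheme of
length $2$ or $4$ by a canonical section. In genus $2$ a suitable section
exists by a parity argument (Lemma \ref{section}).

(2) If all of $V_2$ is kept among the generators, and all of $S^2(V_1)$ among
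the relations, the algebra is a {\em global} complete intersection. A single
application of adjunction then produces the line bundle
$\det V_1\otimes\hol_B(\tau)$, for both genera and in both directions of the
correspondence (Proposition \ref{adjunction}).

Step (1) replaces the classification in \cite{mml}. Step (2) replaces the
study in \cite{cp} of the kernels and cokernels of the maps $S^n(V_1)\ra V_n$
for $n\geq 3$, the fibrewise verifications of exactness, and the computation
of the conductor of the canonical image.

The later variants of the theorems (\cite{mur}, \cite{tho}, \cite{cop}) also
take the rings of the fibres as an input. For {\em reduced} Gorenstein curves
of genus $2$ with ample dualizing sheaf, the canonical ring is computed
directly, case by case, in \cite{cfpr}, Proposition 3.3.

Our tools are classical. Cutting by a section is the hyperplane section
principle (cf.\ \cite{reidhyp}). One implication of Lemma \ref{free} is a
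special case of \cite{cfhr}, Theorem 3.3, whose argument we reproduce. The
statement of Lemma \ref{section} can be read off from \cite{mml}, and
canonical fixed parts of fibres of any genus are studied in \cite{kon}. A
canonical bundle formula for weighted projective bundles, related to step
(2), is in \cite{cop}, Section 3. We do not discuss the applications of the
structure theorems given in \cite{cp}, such as the one to surfaces with
$p_g=q=1$, $K^2=3$.

\section{Generalities on the canonical system of a fibre}

Let $f:S\ra B$ be a relatively minimal fibration of genus $g\in\{2,3\}$, with
$S$ and $B$ smooth and projective over $\CC$. Set $K:=K_S-f^*K_B$. Given
$p\in B$, we denote by $F$ the fibre over $p$ and by $t$ a local parameter of
$\hol:=\hol_{B,p}$. We use the following standard facts, which hold in any
genus $\geq 2$ (cf.\ \cite{bpv}, Chapter III, and \cite{reid}).

\begin{itemize}
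\item[(a)] One has $h^0(\hol_F)=1$, and $H^1(\omega_F^n)=0$ for $n\geq 2$.
Hence $V_n$ is a vector bundle with fibre $H^0(\omega_F^n)$, of rank $g$ for
$n=1$ and $(2n-1)(g-1)$ for $n\geq 2$. By Riemann--Roch,
\begin{align*}
\deg V_1&=\chi(\hol_S)-(g-1)(b-1),\\
\deg V_2&=\deg V_1+K_S^2-8(g-1)(b-1).
\end{align*}
\item[(b)] If $0<Y\leq F$, then $KY\geq 0$ and $KY+Y^2=2p_a(Y)-2$ is even.
By Zariski's lemma $Y^2\leq 0$, with equality only if $Y$ is a rational
multiple of $F$.
\item[(c)] The {\bf relative canonical model} $X:=\Proj\R(f)$ is obtained
from $S$ by contracting, to Rational Double Points, the curves $\Gamma$ in the
fibres with $K\Gamma=0$. The sheaf $\omega_{X|B}=\hol_X(1)$ is invertible and
relatively ample, and it pulls back to $\omega_{S|B}$. As the singularities
are rational, the fibre $X_p$ satisfies
$H^i(\omega_{X_p}^n)=H^i(\omega_F^n)$.
\end{itemize}

\begin{lem}\label{section}
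If $g=2$, some section of $\omega_{X_p}$ is a non-zero-divisor.
\end{lem}

\begin{proof}
Let $x_1,x_2$ be a basis of $V_1$ near $p$. Let $Z$ be the largest divisor
with $0\leq Z\leq F$ along which both sections vanish, and set $Y:=F-Z$.
Then $Y\neq 0$, since $x_1\notin tV_1$. It suffices to show that $KZ=0$.
Indeed $Z$ is then contracted in $X$, so a general combination of $x_1,x_2$
vanishes on no component of the Cohen--Macaulay curve $X_p$.

Assume $KZ\geq 1$. Then $KY\leq 1$, so $Y=\Gamma+E$, where $\Gamma$ is an
irreducible curve and $E\geq 0$ is contracted in $X$. Regard $x_1,x_2$ as
sections of $M:=K-Z$. By the maximality of $Z$, they do not both vanish on any
component of $Y$. Thus $M$ has nonnegative degree on these components, and
$$0\leq M\Gamma\leq MY=KY+Y^2\leq 1.$$
Since $KY+Y^2$ is even, $M\Gamma=0$, whence $h^0(\hol_\Gamma(M))\leq 1$.

Therefore some nonzero $x\in\CC x_1+\CC x_2$ vanishes along $Z+\Gamma=F-E$.
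Near $X_p$, the section $x/t$ of $\omega_{X|B}$ is regular outside a finite
set, hence regular, $X$ being normal. So $x\in tV_1$, a contradiction.
\end{proof}

Recall that $F$ is {\bf $2$-connected} if $YZ\geq 2$ for every decomposition
$F=Y+Z$ with $Y,Z>0$.

\begin{lem}\label{free}
If $g=3$, then $F$ is $2$-connected if and only if $|\omega_F|$, or
equivalently $|\omega_{X_p}|$, has no base points.
\end{lem}

\begin{proof}
Suppose $F=Y+Z$ with $Y,Z>0$, $YZ\leq 1$ and, say, $KY\geq KZ$. Then
$Y^2=Z^2=-YZ\in\{0,-1\}$, and in either case (b) gives $KZ>0$. Moreover
$KY\geq 2$, so $KY+Y^2>0$ and $h^0(\omega_Y)\geq p_a(Y)\geq 2$. By the
sequence
$$0\ra\omega_Y\ra\omega_F\ra\omega_F|_Z\ra 0,$$
the restriction of $H^0(\omega_F)$ to $Z$ has dimension at most $1$. It cannot
generate a line bundle of positive degree, so there is a base point.

Conversely (cf.\ \cite{cfhr}), let $F$ be $2$-connected and let $P$ be a base
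point, with ideal $\mm_P\subset\hol_F$. Then $h^1(\mm_P\,\omega_F)=2$, so
$\Hom(\mm_P,\hol_F)$ has dimension $2$ by duality. Given $\varphi\neq 0$ in
this space, let $Z<F$ be the largest effective divisor along which $\varphi$
vanishes, and $Y:=F-Z$. The induced map $\mm_P\hol_Y\ra\hol_Y(-Z)$ is
generically bijective, hence injective with cokernel of finite length. Thus
$$\chi(\hol_Y)-1\leq\chi(\hol_Y)-YZ,$$
which forces $Z=0$. So $\varphi$ is injective, with cokernel of length $1$.

For any point $P'\neq P$ we can choose $\varphi\neq0$ vanishing at $P'$, and
we get $\mm_P\cong\mm_{P'}$. Both ideals are then invertible. Hence $F$ is a
smooth curve whose points are all linearly equivalent, contradicting $g=3$.
\end{proof}

\noindent{\bf Convention.} From now on, a genus $3$ fibration is assumed to
have nonhyperelliptic general fibre and only $2$-connected fibres.

\section{Local and global form of the relative canonical algebra}

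Set $e:=2$ if $g=2$, and $e:=1$ if $g=3$.

\begin{prop}\label{basis}
The stalk $\R(f)_p$ contains elements $x,v,u,z$, of respective degrees
$1,e,1,e+1$, such that $\hol[x,v]$ is a polynomial ring and $\R(f)_p$ is a
free $\hol[x,v]$-module with basis $1,u,z,uz$.
\end{prop}

\begin{proof}
Write $\omega:=\omega_{X_p}$ and
$R:=\R(f)_p/(t)=\bigoplus_{n\geq 0}H^0(\omega^n)$. By Lemmas \ref{section}
and \ref{free}, some section $x\in R_1$ is a non-zero-divisor on $X_p$. Its
zero scheme $D$ has length $2g-2$. Set $W_n:=H^0(\omega^n|_D)$ and consider
the sequences
$$0\ra\omega^{n-1}\stackrel{x}{\longrightarrow}\omega^n\ra\omega^n|_D\ra 0.$$
They embed $R':=R/xR$ in $\bigoplus W_n$. By (a), the coboundary
$\lambda:W_2\ra H^1(\omega)\cong\CC$ is onto, and
$$\dim R'_1=g-1,\qquad R'_2=\ker\lambda,\qquad R'_n=W_n\quad(n\geq 3).$$
So the dimensions of $R'_0,R'_1,\dots$ are $1,1,1,2,2,\dots$ if $g=2$, and
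$1,2,3,4,4,\dots$ if $g=3$.

\smallskip
CLAIM. {\em $\lambda$ vanishes on no nonzero subsheaf
$\mathcal J\subset\omega^2|_D$.}
\smallskip

Let $\mathcal G\subset\omega^2$ be the preimage of $\mathcal J$. If $\lambda$
vanishes on $H^0(\mathcal J)$, then $H^1(\omega)\ra H^1(\mathcal G)$ is
injective. Dually, $\Hom(\mathcal G,\omega)\ra\Hom(\omega,\omega)$ is onto,
so $\mathcal G\cong\omega\oplus\mathcal J$. But $\omega^2$ has no nonzero
subsheaf of finite length. This proves the claim.

Next, some $v\in R'_e$ vanishes at no point of $D$. For $g=3$ this follows
from Lemma \ref{free}. For $g=2$ let $v$ span $\ker\lambda$. If $v$ vanished
at $P\in D$, it would span the length one subsheaf $\mm_P\,\omega^2|_D$,
against the claim.

Thus $x,v$ is a regular sequence in $R$. By the dimensions listed above,
$R'/vR'$ has dimension $1$ in the degrees $0,1,e+1,e+2$, and is zero in all
other degrees. Choose $u\in R'_1$ and $z\in R'_{e+1}$ outside $vR'$.

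We show that $uz\notin vR'$. Otherwise, as $R'_{e+1}=\CC z+vR'_1$, we would
have $uR'_{e+1}\subset vR'_2$, and the linear form
$$W_{e+1}\ra\CC,\qquad s\mapsto\lambda(us/v)$$
would vanish on $R'_{e+1}$. If $g=2$, then $R'_3=W_3$, so the form is zero and
the claim gives $u=0$. If $g=3$, then $R'_2=\ker\lambda$, so the form equals
$c\lambda$ with $c\in\CC$, and the claim gives $u/v-c=0$. Both conclusions
contradict the choice of $u$.

Hence $1,u,z,uz$ is a basis of $R/(x,v)$ and, the sequence being regular,
yields a basis of $R$ over the polynomial ring $\CC[x,v]$. Lift $x,v,u,z$ to
$\R(f)_p$. In each degree, the resulting map
$\hol[x,v]^{\oplus 4}\ra\R(f)_p$ is a map of finite free $\hol$-modules which
is bijective modulo the maximal ideal. So it is bijective.
\end{proof}

\begin{cor}\label{tau}
The multiplication map $\sigma_2$ fits into an exact sequence (\ref{ext}),
where $\tau$ is the divisor of $\det\sigma_2$. Moreover
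\begin{align*}
\chi(\hol_S)&=\deg V_1+(g-1)(b-1),\\
K_S^2&=g\deg V_1+\deg\tau+8(g-1)(b-1).
\end{align*}
\end{cor}

\begin{proof}
The bundles $S^2(V_1)$ and $V_2$ have the same rank. The map $\sigma_2$ is
injective, because the canonical image of a general fibre ($\PP^1$, or a plane
quartic) lies on no quadric. By Proposition \ref{basis} its cokernel is
generated at $p$ by one element, namely $v$ if $g=2$ and $z$ if $g=3$. This
gives (\ref{ext}). Hence $\deg V_2=(g+1)\deg V_1+\deg\tau$, and we conclude by
(a).
\end{proof}

We now turn to data which are not assumed to come from a fibration.

\begin{df}\label{data}
Let $B$ be a smooth projective curve, $V_1$ a vector bundle of rank $g$ and
$\tau$ an effective divisor on $B$. Let
$\xi\in\Ext^1(\hol_\tau,S^2(V_1))/\Aut(\hol_\tau)$ be a class yielding an
extension (\ref{ext}) with $V_2$ locally free. Giving $\xi$ amounts to giving
the pair $(V_2,\sigma_2)$ up to isomorphism. With $V_i$ in degree $i$, set
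$$\A:=\Sym(V_1\oplus V_2)\big/\big(q-\sigma_2(q)\ :\ q\in S^2(V_1)\big),$$
$$N:=\det V_1\otimes\hol_B(\tau).$$
Let $\PPP\subset\Proj\A$ be the set where all local sections of $V_1$ vanish.
\end{df}

Thus $\A_1=V_1$ and $\A_2=V_2$, with multiplication $\sigma_2$. The rank of
$\sigma_2$ drops by at most one. So locally there are bases $q_1,\dots,q_m,Q$
of $S^2(V_1)$ and $\sigma_2(q_1),\dots,\sigma_2(q_m),y$ of $V_2$. After
subtracting from $Q$ a combination of the $q_i$, we have $\sigma_2(Q)=hy$,
where $h$ is an equation of $\tau$. Therefore
\begin{equation}\label{localA}
\A_p=\hol[x_1,\dots,x_g,y]/(hy-Q(x)).
\end{equation}
Since $Q$ is nonzero at $p$, the algebra $\A$ is flat over $B$. It equals
$\Sym V_1$ away from $\tau$, so it is integral. The set $\PPP$ consists of one
point, $x=0$, over each point of $\tau$.

If the data come from a fibration, there is a natural homomorphism
$\A\ra\R(f)$. In this case Proposition \ref{basis} allows us to take as the
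$q_i$ the quadratic monomials other than $u^2$ in the basis $x,u$ (resp.\
$x,v,u$) of $V_1$, and
\begin{equation}\label{adapted}
Q\in u^2+\sum\hol q_i,\qquad y=v\ \ (g=2),\qquad y=z\ \ (g=3).
\end{equation}

\begin{oss}\label{compare}
These are the objects used in \cite{cp}. In fact
$$\A=\Sym V_1\otimes_{\Sym(S^2(V_1))}\Sym V_2.$$
The even part of $\Sym V_1$ is the quotient of $\Sym(S^2(V_1))$ by the
Veronese quadrics $(ac)(bd)-(ad)(bc)$. The odd part is generated over the even
part by $V_1$, with relations $a\otimes bc-b\otimes ac$. Since tensor product
is right exact, we obtain the presentations of \cite{cp}, Lemma 4.4 and
Definition 7.8. In particular
\begin{align*}
\A_6&=\coker\big((\det V_1)^2\otimes V_2\ra S^3(V_2)\big)&&(g=2),\\
\A_4&=\coker\big(S^2(\Lambda^2V_1)\ra S^2(V_2)\big)&&(g=3),
\end{align*}
the latter being called $\tilde V_4$ there. Being integral,
$\Proj\A\subset\PP(V_2)$ is the closure of the image of the Veronese map
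$\PP(V_1)\dashrightarrow\PP(V_2)$.
\end{oss}

\begin{prop}\label{adjunction}
Given data as in Definition \ref{data} and a line bundle $L$ on $B$, let $\R$
be an algebra of one of the following types:
\begin{itemize}
\item[I)] $g=2$ and $\R=\A\oplus(\A[-3]\otimes L)$, with product defined by a
map $\delta:L^2\ra\A_6$;
\item[II)] $g=3$ and $\R=\A/(\delta(L))$, where $\delta:L\ra\A_4$ is injective
with locally free cokernel.
\end{itemize}
Assume that $\delta$ vanishes at no point of $\PPP$. Then
$\pi:X:=\Proj\R\ra B$ is a flat family of Gorenstein curves, $\hol_X(1)$ is
invertible, $\R_n=\pi_*(\hol_X(1)^{\otimes n})$, and
$$\omega_{X|B}\cong\hol_X(1)\otimes\pi^*(N\otimes L^{-1}).$$
\end{prop}

\begin{proof}
Let $G(x,y)$ represent $\delta$ locally. By (\ref{localA}), the fibre of $\R$
at $p$ is
$$\CC[x_1,x_2,y,z]/(hy-Q,\,z^2-G)\quad\mbox{or}\quad
\CC[x_1,x_2,x_3,y]/(hy-Q,\,G).$$
The two equations have no common factor. In case I), the second is monic in
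$z$, which does not occur in the first. In case II) with $h(p)=0$ the same
holds with $y$ in place of $z$, by the assumption on $\PPP$. In case II) with
$h(p)\neq 0$, the first is irreducible and does not divide $G$. So the fibres
are complete intersections of dimension $2$, and $\R$ is flat over $B$.

Let $U$ be the complement of the zero section in $\Spec\R$. By the assumption
on $\PPP$, a point of $U$ with $x=0$ can occur only in case I), and it has
$yz\neq 0$. So near each point of $U$ there is a unit of degree $1$, namely
$x_i$ or $z/y$. Hence $\hol_X(1)$ is invertible and $U\ra X$ is the
corresponding principal $\CC^*$-bundle. In particular $\pi$ is flat and
Gorenstein. As $\R$ has depth $2$ along the zero section, functions on $U$
extend across it, i.e., $\R=\bigoplus\pi_*(\hol_X(1)^{\otimes n})$.

By its definition, $\R$ is the quotient of $\Sym\mathcal E$ by the ideal
generated by the image of $\mathcal H$, where the graded bundles
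$\mathcal E,\mathcal H$ are as follows.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & $\mathcal E$ & sum of weights & $\mathcal H$ & sum of weights\\ \hline
I) & $V_1\oplus V_2\oplus L$ & $2+6+3$ & $S^2(V_1)\oplus L^2$ & $6+6$\\
II) & $V_1\oplus V_2$ & $3+12$ & $S^2(V_1)\oplus L$ & $12+4$\\ \hline
\end{tabular}
\end{center}
In both cases $\rank\mathcal E-\rank\mathcal H=2$, so $\Spec\R$ is a complete
intersection in $\Spec\Sym\mathcal E$. By adjunction, $\omega_{U|B}$ is
equivariantly isomorphic to the pull-back of
$\det\mathcal E\otimes(\det\mathcal H)^{-1}$, placed in degree $-1$.

By (\ref{ext}) we have $\det V_2=\det S^2(V_1)\otimes\hol_B(\tau)$, so in both
cases
$$\det\mathcal E\otimes(\det\mathcal H)^{-1}=N\otimes L^{-1}.$$
Finally $\omega_{U|X}$ is equivariantly trivial, so $\omega_{X|B}$ is the
degree $0$ part of $\omega_{U|B}$. This is the stated formula.
\end{proof}

\begin{cor}\label{both}
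Let $\R$ be as in Proposition \ref{adjunction}.

1) If $\R$ is the relative canonical algebra of a relatively minimal
fibration, then $L\cong N$.

2) If $L=N$ and $X$ has at most Rational Double Points, then the minimal
resolution of $X$ is a relatively minimal fibration in curves of genus $g$,
with relative canonical algebra $\R$.
\end{cor}

\begin{proof}
1) By (c), $\pi^*(N\otimes L^{-1})$ is trivial, and $\pi_*\hol_X=\hol_B$.

2) Here $\omega_{X|B}\cong\hol_X(1)$, and this sheaf pulls back to
$\omega_{S|B}$ on the minimal resolution $S$. Hence $K$ is nef on the fibres,
and $f_*(\omega_{S|B}^{\otimes n})\cong\R_n$ compatibly with products. For
$n=0,1$ this says that the fibres are connected of genus $g$.
\end{proof}

\section{Genus 2 fibrations: proof of the structure theorem}

\begin{prop}\label{form2}
If $g=2$, the map $\A\ra\R(f)$ is injective, and there is a unique line bundle
$L\subset V_3$ with $V_3=\A_3\oplus L$ and $L\cdot L\subset\A_6$. With
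$\delta:L^2\ra\A_6$ given by multiplication, $\R(f)$ is of type I). Moreover
$\delta$ vanishes at no point of $\PPP$, and $L\cong N$.
\end{prop}

\begin{proof}
By (\ref{localA}) and (\ref{adapted}), $\A_p$ is free over $\hol[x,v]$ with
basis $1,u$. So Proposition \ref{basis} says that $\R(f)_p$ is free over
$\A_p$ with basis $1,z$. Completing the square, we may assume
$z^2=G\in\A_p$. Any complement of $\A_3$ in $V_3$ is generated at $p$ by some
$z+a$ with $a\in\A_{3,p}$, and $(z+a)^2\in\A_p$ only for $a=0$. This proves
uniqueness, so the local lines $\hol z$ glue to a line bundle $L$.

If $p\in\tau$ and $G$ vanished at the point of $\PPP$ over $p$, then $X_p$
would contain the point $x=u=z=0$, $v=1$. All sections of odd degree would
vanish there, contradicting the ampleness of $\omega_{X_p}$. Finally
$L\cong N$ by Corollary \ref{both}.
\end{proof}

The automorphism $z\mapsto -z$ over $\A$ induces the hyperelliptic involution.
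The natural action of this involution is $-1$ on $V_1$, hence $-1$ on $\A_3$
and $+1$ on $L$. So $L$ is the bundle $V_3^+$ of \cite{cp}.

\begin{df}\label{tuple2}
A {\bf genus two 5-tuple} consists of data $(B,V_1,\tau,\xi)$ as in Definition
\ref{data}, with $g=2$, and of the class $w$, up to scalars, of a nonzero map
$\delta:N^2\ra\A_6$.

It defines the conic bundle $\CCC:=\Proj\A$, the divisor $\Delta$ of $\delta$
on $\CCC$, an algebra $\R$ of type I) with $L=N$, and the double cover
$X:=\Proj\R\ra\CCC$. It is {\bf admissible} if
\begin{itemize}
\item[i)] $\CCC$ has at most Rational Double Points;
\item[ii)] $\Delta\cap\PPP=\emptyset$;
\item[iii)] $X$ has at most Rational Double Points over $\Delta$.
\end{itemize}
The {\bf associated 5-tuple} of a fibration is the one given by Corollary
\ref{tau} and Proposition \ref{form2}. Here $\delta\neq0$ since $\R(f)$ is
integral, and the isomorphism $L\cong N$ is unique up to a scalar.
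\end{df}

\begin{lem}\label{rdp}
Assume ii). Then i) and iii) hold if and only if $X$ has at most Rational
Double Points.
\end{lem}

\begin{proof}
Recall that the Rational Double Points are the Gorenstein quotient surface
singularities, that is, the germs $\CC^2/\Pi$ with $\Pi\subset SL(2,\CC)$
finite. If $X$ has only such singularities, its quotient $\CCC$ by
$z\mapsto-z$ has quotient singularities. They are Gorenstein, because $\CCC$
is a divisor in the smooth threefold $\PP(V_2)$.

Conversely, assume i) and iii). Where $x_i\neq 0$ the cover has equation
$(z/x_i^3)^2=G/x_i^6$, so it is \'etale outside $\Delta\cup\PPP$. Over
$\CCC\setminus\Delta$, the Gorenstein surface $X$ has therefore isolated
singularities, and is normal. A normal germ which is finite over $\CC^2/\Pi$
and unramified outside the origin is $\CC^2/\Pi'$ for a subgroup
$\Pi'\subset\Pi$. The points over $\Delta$ are covered by iii).
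\end{proof}

\begin{teo}\label{gen2}
Taking the associated 5-tuple gives a bijection, on isomorphism classes, from
relatively minimal genus $2$ fibrations to admissible genus two 5-tuples. The
fibration corresponding to a 5-tuple has relative canonical algebra
$\A\oplus(\A[-3]\otimes\det V_1\otimes\hol_B(\tau))$, and
$$\chi(\hol_S)=\deg V_1+(b-1),\qquad K_S^2=2\deg V_1+\deg\tau+8(b-1).$$
Flat families of fibrations give flat families of 5-tuples.
\end{teo}

\begin{proof}
The algebra $\R$ of a 5-tuple is well defined up to isomorphism, since a
rescaling of $\delta$ is absorbed by a rescaling of $z$. By Proposition
\ref{form2}, the 5-tuple associated to $f$ satisfies ii) and its algebra is
$\R(f)$. It is therefore admissible, by (c) and Lemma \ref{rdp}. It determines
$f$, because $S$ is the minimal resolution of $\Proj\R(f)$.

Given an admissible 5-tuple, Lemma \ref{rdp} and Corollary \ref{both} yield a
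relatively minimal genus $2$ fibration with $\R(f)\cong\R$. Its associated
5-tuple is the given one: $V_1,\tau,\xi$ are read in degrees $1$ and $2$, and
$w$ is recovered thanks to the uniqueness of $L$. The invariants are given by
Corollary \ref{tau}. Families are treated in Proposition \ref{families}.
\end{proof}

\section{Nonhyperelliptic genus 3 fibrations: proof of the structure theorem}

\begin{prop}\label{form3}
If $g=3$, then $L:=\ker(\A_4\ra V_4)$ is a line bundle. With $\delta$ the
inclusion, $\R(f)$ is of type II). Moreover $\delta$ vanishes at no point of
$\PPP$, and $L\cong N$.
\end{prop}

\begin{proof}
Express $z^2$ in the basis $1,u,z,uz$, whose elements have degree at most $3$.
This gives an element $G\in L_p$ with $G\equiv z^2$ modulo $(x,v)$. By
(\ref{localA}) and (\ref{adapted}),
$$\A_p/(G,x,v)=\hol[u,z]/(u^2-hz,\,z^2).$$
By induction on the degree, $1,u,z,uz$ generate $\A_p/(G)$ over $\hol[x,v]$.
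They map to a basis of $\R(f)_p$, so $\A_p/(G)\cong\R(f)_p$. Thus $G$
generates $L_p$, and $\A_4/L=V_4$ is locally free. At a point of $\PPP$ we
have $x=v=u=0$ and $G=z^2\neq 0$. Finally $L\cong N$ by Corollary \ref{both}.
\end{proof}

\begin{df}\label{tuple3}
A {\bf genus three 5-tuple} consists of data $(B,V_1,\tau,\xi)$ as in
Definition \ref{data}, with $g=3$, and of the class $w$, up to scalars, of an
injection $\delta:N\ra\A_4$ which has locally free cokernel and vanishes at no
point of $\PPP$. It is {\bf admissible} if the divisor $X$ of $\delta$ on
$\Proj\A$ has at most Rational Double Points. The {\bf associated 5-tuple} of
a fibration is the one given by Corollary \ref{tau} and Proposition
\ref{form3}.
\end{df}

By (\ref{localA}), the condition at $\PPP$ says that $y^2$ occurs in $\delta$
over each point of $\tau$. Equivalently, the fibre of $\delta(N)$ there is not
contained in the image of $V_2\otimes S^2(V_1)$, which is the formulation used
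in \cite{cp}.

\begin{teo}\label{gen3}
Taking the associated 5-tuple gives a bijection, on isomorphism classes, from
relatively minimal nonhyperelliptic genus $3$ fibrations with $2$-connected
fibres to admissible genus three 5-tuples. One has
$$\chi(\hol_S)=\deg V_1+2(b-1),\qquad K_S^2=3\deg V_1+\deg\tau+16(b-1).$$
Flat families of fibrations give flat families of 5-tuples.
\end{teo}

\begin{proof}
By Proposition \ref{form3}, the surface $X$ defined by the 5-tuple associated
to $f$ is the relative canonical model of $f$. So this 5-tuple is admissible
and determines $f$.

Given an admissible 5-tuple, Corollary \ref{both} yields a relatively minimal
fibration in curves of genus $3$ with $\R(f)\cong\A/(\delta(N))$. Away from
$\tau$ the fibres of $X$ are plane quartics, so the general fibre is
nonhyperelliptic. Since $X\cap\PPP=\emptyset$, the canonical system of each
fibre has no base points, so each fibre is $2$-connected by Lemma \ref{free}.
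The associated 5-tuple, read in degrees $1$, $2$ and $4$, is the given one.
The invariants are given by Corollary \ref{tau}. Families are treated in
Proposition \ref{families}.
\end{proof}

\section{Families of fibrations}

By a flat family of fibrations we mean morphisms
$\mathcal S\stackrel{\phi}{\ra}\mathcal B\ra T$, with $\mathcal S$ and
$\mathcal B$ proper and flat over $T$, whose members are fibrations as in
Theorem \ref{gen2} or as in Theorem \ref{gen3}. The base $T$ is of finite type
over $\CC$ and need not be reduced.

\begin{prop}\label{families}
The sheaves $V_n:=\phi_*(\omega_{\mathcal S|\mathcal B}^{\otimes n})$ are
vector bundles on $\mathcal B$, and $\det\sigma_2$ defines a Cartier divisor
$\tau$, flat over $T$. The sequence (\ref{ext}) holds locally on $T$, and
there is a map $\delta:N^2\ra\A_6$, resp.\ $\delta:N\ra\A_4$. These data
restrict on each member of the family to its associated 5-tuple.
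\end{prop}

\begin{proof}
The map $\phi$ is flat, since it is so on each member. By (a) and the base
change theorem, $R^1\phi_*\hol_{\mathcal S}$, its dual $V_1$, and the other
$V_n$ are locally free and commute with base change. So the last paragraph of
the proof of Proposition \ref{basis} applies with
$\hol=\hol_{\mathcal B,p}$.

As $\det\sigma_2$ is nonzero on each member, $\tau$ is a Cartier divisor,
finite and flat over $T$. The cokernel of $\sigma_2$ is locally cyclic, hence
is a line bundle on $\tau$, and it is trivial locally on $T$. The
constructions of $L$ and $\delta$ in Propositions \ref{form2} and \ref{form3}
use only the basis $1,u,z,uz$. They apply over $\mathcal B$ and commute with
restriction to a member.

It remains to show that $L\cong N$ on $\mathcal B$. Let
$\mathcal X:=\Proj\bigoplus V_n$. The proof of Proposition \ref{adjunction}
does not use that the base is a curve, so
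$\omega_{\mathcal X|\mathcal B}\cong
\hol_{\mathcal X}(1)\otimes\pi^*(N\otimes L^{-1})$.
The natural morphism $\mathcal S\ra\mathcal X$ pulls $\hol_{\mathcal X}(1)$
back to $\omega_{\mathcal S|\mathcal B}$. Over the smooth locus
$\mathcal X^\circ$ of $\mathcal X\ra T$ it is an isomorphism on each member,
hence an isomorphism, by flatness.

Thus $\pi^*(N\otimes L^{-1})$ is trivial on $\mathcal X^\circ$. The complement
of $\mathcal X^\circ$ has codimension $2$ in the fibres of the flat
Cohen--Macaulay morphism $\mathcal X\ra T$. So the trivialization and its
inverse extend to $\mathcal X$, and applying $\pi_*$ we get $L\cong N$.
\end{proof}

\end{document}
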